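\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\g{{\mathfrak g}}
\def\fS{{\mathfrak S}}
\def\cG{{\mathcal G}}
\def\Fr{{\mathsf F}}
\def\Ve{{\mathsf V}}
\def\pf{{\mathrm{pf}}}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\image}{Im}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[Sharp control theorems over function fields]{Sharp Control Theorems for Abelian Varieties over Function Fields}
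\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions in the local and global control theorems for abelian varieties in characteristic $p$, allowing arbitrary reduction and $p$-adic Lie extensions with arbitrary ramification. For $\Z_p^d$-extensions we bound the growth of the error, optimally when $p$ is odd. We also determine exactly when the dual Selmer group is finitely generated.
\end{abstract}
\maketitle

\section{Introduction}

A control theorem measures what changes when the cohomology of an abelian variety is carried up an infinite Galois extension and brought back by taking invariants. It is the link between Iwasawa modules and arithmetic at finite level. In characteristic $p$, Tan \cite{tan08,tan10} proved such theorems for finitely ramified $\Z_p^d$-extensions, assuming good ordinary reduction at the ramified places. Our purpose is to replace these hypotheses by necessary and sufficient conditions.

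We begin with the local result; standard notation is collected at the end of this section. Let $q$ be a power of $p$, let $A$ be an abelian variety over $K=\F_q((T))$, and let $B$ be its dual. Over a finite extension of $K$, $A$ acquires a semi-abelian reduction $\bar A$. We call $A$ \emph{potentially ordinary} if the abelian quotient of $\bar A$ is ordinary; the toric part is arbitrary. Let $A^1\subset A(K^a)$ be the group of points that reduce to the origin of $\bar A$, and let $D_A$ be the $p$-primary part of the torsion group $A(K^a)/A^1$. For good reduction, $D_A=\bar A[p^\infty]$. Put
$$\tilde B(K)=\{(x_n)_{n\ge0}\mid x_n\in B(K^{(1/p^n)}),\ px_{n+1}=x_n\},$$
and let $\nu:\tilde B(K)\to B(K)$ send $(x_n)$ to $x_0$. A Galois extension $L/K$ is \emph{deeply ramified} if none of the upper ramification groups $\Gal(L/K)^u$ is trivial.

\begin{theorem}[The Local Control Theorem]\label{t:loc}
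Let $A$ be any abelian variety over $K=\F_q((T))$ and let $L/K$ be any Galois extension.
\begin{enumerate}
\item[(a)] If $L/K$ is not deeply ramified, then $\coh^1(L/K,A(L))$ is finite. A $p$-adic Lie extension is deeply ramified if and only if its inertia group is infinite.
\item[(b)] The Tate pairing and the projection $A(\bar K)\to D_A$ give an exact sequence
\begin{equation}\label{e:abs}
0\to(\coker\nu)^\vee\to\coh^1(K,A)_p\xrightarrow{\ \alpha\ }\coh^1(K,D_A)\to(\ker\nu)^\vee\to0.
\end{equation}
If $L/K$ is deeply ramified, it restricts to an exact sequence
\begin{equation}\label{e:rel}
0\to(\coker\nu)^\vee\to\coh^1(L/K,A(L))_p\to\coh^1(L/K,D_A(L))\to(\ker\nu)^\vee.
\end{equation}
\item[(c)] If $A$ is potentially ordinary, then $\ker\nu=T_p(D_B(K))$, and $\coker\nu$ is the image of $B(K)$ in the finite group $D_B(K)/D_B(K)_{div}$. Otherwise $\coker\nu$ has infinite $\Z_p$-rank. If $A$ has potentially good reduction, ordinary or not, then $\ker\nu=0$.
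\end{enumerate}
\end{theorem}

Corollary \ref{c:loc} extracts explicit orders and coranks from this. For $\Z_p^d$-extensions, Tan treated good ordinary reduction \cite{tan08,tan10}, split multiplicative reduction, and good reduction of $p$-rank zero \cite{tan14}; in the last case he found infinite corank. In characteristic zero the subject goes back to Mazur \cite{maz}; see also \cite{lr,sch,cg,gre}. Our proof combines two known methods: Tan's passage to the perfect closure together with local duality, and the trace argument of Coates and Greenberg \cite{cg}, which is carried over to $\Z_p^d$-extensions in characteristic $p$ in \cite[\S3.6]{tan14}. To these we add an analysis of $\nu$ that is valid for every reduction type.

Now let $K$ be a global field of characteristic $p$, let $A/K$ be an abelian variety with dual $B$, and let $L/K$ be a Galois extension whose group $\Gamma$ is a $p$-adic Lie group, with Lie algebra $\g$. The letter $F$ always denotes a finite intermediate extension, and $\Gamma_F=\Gal(L/F)$. Using flat cohomology, put
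$$\Sel(F)=\ker\Big(\coh^1(F,\mathcal A[p^\infty])\to\bigoplus_w\coh^1(F_w,A)\Big),\qquad \Sel(L)=\varinjlim_F\Sel(F).$$
We study the restriction maps
$$\res_{L/F}:\Sel(F)\longrightarrow\Sel(L)^{\Gamma_F}.$$
For a place $w$ of $F$ put $W_w=\coh^1(L_w/F_w,A(L_w))_p$, and let $W(F)=\bigoplus_wW_w$. Let $\fS(F)=\varprojlim_m\Sel_{p^m}(B/F)$ be the compact Selmer group of $B$. The sum of the local Tate pairings defines a map
$$\rho_F:W(F)\longrightarrow\fS(F)^\vee.$$

Let $S$ be the set of places of $K$ with infinite inertia group in $\Gamma$. We allow $S$ to be infinite, as it can be even for $\Gamma=\Z_p$ \cite{gk}. Call $v\in S$ \emph{anomalous} if $A$ has good reduction at $v$ and $\bar A$ has a point of order $p$ over the residue field of $L_v$. The decisive condition is the following.
\begin{enumerate}
\item[(O)] $A$ is potentially ordinary at every $v\in S$, and only finitely many $v\in S$ are anomalous.
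\end{enumerate}

\begin{theorem}[The Control Theorem]\label{t:cont}
Let $A/K$ be any abelian variety and $L/K$ any $p$-adic Lie extension.
\begin{enumerate}
\item[(a)] The cokernel of $\res_{L/F}$ is cofinitely generated for every $F$ if and only if {\rm(O)} holds. If $A$ fails to be potentially ordinary at some $v\in S$, then the cokernel has infinite corank for every $F$.
\item[(b)] Suppose that $\g$ is nilpotent or reductive, or that $A(L)[p^\infty]$ is finite. Then the kernel of $\res_{L/F}$ is finite, and under {\rm(O)},
$$\corank\coker(\res_{L/F})=\sum_w\corank W_w-\corank\image(\rho_F).$$
\item[(c)] Suppose that $\g$ is nilpotent, for instance $\Gamma\simeq\Z_p^d$, and that $A$ has potentially good reduction at every $v\in S$. Then $\res_{L/F}$ has finite kernel and cokernel for every $F$ if and only if {\rm(O)} holds.
\end{enumerate}
\end{theorem}

Greenberg \cite{gre} gave sufficient conditions over number fields. Over function fields, Bandini and Valentino \cite{bv} proved cofinite generation for finitely ramified $p$-adic Lie extensions with good ordinary or split multiplicative reduction at the ramified places.

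For a non-isotrivial elliptic curve, (b) applies to every $\Gamma$, because a separable point of order $p^n$ forces $j(A)\in K^{p^n}$. In general the hypothesis of (b) cannot be omitted: in Section \ref{ss:ex} we give an unramified solvable extension for which the kernel is infinite.

Tan's theorem also asserts that the kernels and cokernels are bounded when $d=1$. The next two theorems extend this to all reduction types and to higher dimension.

\begin{theorem}\label{t:size}
Suppose that $\Gamma\simeq\Z_p^d$, and let $K_n$ be the fixed field of $\Gamma^{p^n}$.
\begin{enumerate}
\item[(a)] If $d=1$, the kernels of the maps $\res_{L/K_n}$ have bounded order, and so do the cokernels as soon as they are all finite.
\item[(b)] We have $\log_p|\ker(\res_{L/K_n})|=O(n)$. If every $W(K_n)$ is finite, as is the case when {\rm(O)} holds and the reduction is potentially good on $S$, then
$$\log_p|\coker(\res_{L/K_n})|=O(p^{(d-1)n}).$$
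\item[(c)] For every odd $p$ and every $d\ge2$ there is an example in which $S$ consists of one place, of good ordinary reduction, and $\log_p|\coker(\res_{L/K_n})|\ge p^{(d-1)n}$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:bdd}
Suppose that $\Gamma$ is torsion-free and pro-$p$ of dimension at least $2$, that $A(L)[p^\infty]$ is finite, and that {\rm(O)} holds with good reduction on $S$. Then the kernels and cokernels of the maps $\res_{L/F}$ have bounded order, provided that
\begin{enumerate}
\item[(i)] every anomalous $v\in S$ has open inertia group, and
\item[(ii)] every $v\notin S$ whose Tamagawa number is divisible by $p$ splits completely in $L$.
\end{enumerate}
If the coranks of the groups $\Sel(F)$ are bounded, then {\rm(i)} and {\rm(ii)} are also necessary.
\end{theorem}

We do not know whether the last assertion holds without the assumption on coranks.

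Our application to Iwasawa theory concerns $X_L=\Sel(L)^\vee$. Tan asks in \cite[\S1.2]{tan14} whether this module is finitely generated, and for finitely ramified $\Z_p^d$-extensions he reduces the question to local cohomology. Here is the complete answer.

\begin{theorem}\label{t:iw}
For every abelian variety $A/K$ and every $p$-adic Lie extension $L/K$, the module $X_L$ is finitely generated over $\Z_p[[\Gamma]]$ if and only if {\rm(O)} holds.
\end{theorem}

For finitely ramified extensions, finite generation was proved under various ordinarity assumptions in \cite{ot,bl,tan10,lltt,bv,ttt}. It was disproved in \cite{tan14} for $\Z_p^d$-extensions ramified at a good place of $p$-rank zero.

Section \ref{s:tors} derives the global theorems from Theorem \ref{t:loc}, which is then proved in Section \ref{s:insep}.

We end with notation. For a local or global field $K$, we write $\bar K$, $K^a$ and $K^\pf=\bigcup_nK^{(1/p^n)}$ for its separable, algebraic and perfect closures, and $G_K=\mathrm{Aut}(K^a/K)$. The residue field of a valued field $E$ is $\F_E$, and that of a place $w$ is $\F_w$. The field $L_w$ is the union of the completions of the finite layers of $L$ at a chosen place over $w$. We write $\mathcal A[p^\infty]$ for the $p$-divisible group of $A$ and $A[p^\infty]$ for its $K^a$-points, and we put $D_A(E)=D_A^{G_E}$. For an abelian group $N$, the symbols $N_p$, $N_{div}$, $N^\vee$ and $T_pN$ denote the $p$-primary part, the maximal divisible subgroup, the Pontryagin dual and the Tate module, and $V_pN=T_pN\otimes\Q$. Ranks, coranks and cofinite generation refer to $\Z_p$.

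\section{Torsion points and Selmer groups}\label{s:tors}

Theorem \ref{t:loc} is assumed in this section from Corollary \ref{c:loc} on.

\subsection{Potentially ordinary abelian varieties}\label{ss:po}

Let $K=\F_q((T))$ and $g=\dim A$. Fix a finite Galois extension $K'/K$ over which $A$ and $B$ are semistable, with valuation ring $\O'$ and maximal ideal $\m'$. Let $\hat A$ and $\hat B$ be the formal groups of the N\'eron models over $\O'$. They have finite height, and $A^1$ is the group of points of $\hat A$ with values in the maximal ideal of $K^a$. The identity component of a semistable N\'eron model commutes with base change. Hence $A^1$ is independent of $K'$ and is stable under $G_K$. Since $A$ and $B$ are isogenous, one is potentially ordinary if the other is.

\begin{lemma}\label{l:D}
\begin{enumerate}
\item[(a)] $A^1$ is a divisible $\Z_p$-module, the map $A[p^\infty]\to D_A$ is surjective, and $A(K^a)=A(\bar K)+A^1$.
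\item[(b)] If $A$ has potentially good reduction, then $D_A=\bar A[p^\infty]$ as a $G_{K'}$-module.
\item[(c)] Suppose that $A$ is potentially ordinary. Then $A$ is ordinary, $A^1$ is torsion-free, and $D_A=A[p^\infty]$ is unramified over $K'$. Moreover $V_pD_A=V_0\oplus V_1$ as a $G_K$-module, where $G_K$ acts on $V_0$ through a finite group and the Frobenius of $K'$ has no root of unity as an eigenvalue on $V_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $p$ on $\hat A$ is finite and faithfully flat, which gives the first two claims of (a). The field $\bar K$ is dense in $K^a$, so \'etale coordinates show that $A(\bar K)$ is dense in $A(K^a)$. As $A^1$ is open, the third claim follows. Part (b) is Hensel's lemma.

In (c), the $p$-divisible group $\hat B[p^\infty]$ over $\O'$ is of multiplicative type and height $g$, because its special fibre is. Hence $B$ is ordinary, $B^1$ is torsion-free, and the generic fibre of $\hat B[p^\infty]$ is the connected part of $\mathcal B[p^\infty]$. The same holds for $A$. The \'etale quotient of $\mathcal A[p^\infty]$ is therefore the generic fibre of the Cartier dual of $\hat B[p^\infty]$, which is \'etale over $\O'$.

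Computing on the special fibre, we find that $V_pD_A$ is an extension of $X\otimes\Q_p$, where $X$ is the character group of the torus of $\bar B$, by the rational $p$-adic Tate module of an abelian variety over $\F_{K'}$. Frobenius has finite order on $X$. By Weil's theorem it has no root of unity as an eigenvalue on the other piece. This gives the decomposition over $K'$. It is canonical, so it is stable under $G_K$.
\end{proof}

Suppose that $A$ is potentially ordinary, and let $a\in T_p(D_A(K))$ and $b\in T_p(D_B(K))$. Regard $a$ as a map $\Q_p/\Z_p\to D_A$ and, by Cartier duality, $b$ as a map $\mathcal A[p^\infty]^0\to\mu_{p^\infty}$. Pulling back and pushing out the sequence
\begin{equation}\label{e:ce}
0\to\mathcal A[p^\infty]^0\to\mathcal A[p^\infty]\to D_A\to0
\end{equation}
gives an extension of $\Q_p/\Z_p$ by $\mu_{p^\infty}$. Denote its Kummer class by $Q(a,b)\in\varprojlim K^*/(K^*)^{p^n}$. This generalizes the period of a Tate curve. For a $\Z_p^d$-extension of $K$ with group $\Gamma$ and reciprocity map $\mathrm{rec}$, define
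$$\mathcal L:\Hom(\Gamma,\Z_p)\otimes T_p(D_A(K))\longrightarrow\Hom(T_p(D_B(K)),\Z_p)$$
by $\mathcal L(\chi\otimes a)(b)=\chi(\mathrm{rec}\,Q(a,b))$. For split multiplicative reduction, compare \cite[\S1.3.4]{tan14}.

\subsection{Cohomology of the torsion points}

Let $\Gamma$ be a compact $p$-adic Lie group with Lie algebra $\g$, and let $M$ be a cofinitely generated discrete $\Gamma$-module. Consider the following condition, which is inherited by open subgroups.
\begin{enumerate}
\item[(F)] Some $\gamma\in\Gamma$ has no root of unity as an eigenvalue on $V_pM$.
\end{enumerate}

\begin{lemma}\label{l:coh}
Let $\Gamma'$ run through the open subgroups of $\Gamma$, and let $0\le i\le2$.
\begin{enumerate}
\item[(a)] $\coh^i(\Gamma',M)$ is cofinitely generated. If $M$ is finite, its order is bounded independently of $\Gamma'$.
\item[(b)] If {\rm(F)} holds and $\g$ is nilpotent or reductive, then $\coh^i(\Gamma',M)$ is finite.
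\item[(c)] If {\rm(F)} holds and $\Gamma\simeq\Z_p^d$, then $\log_p|\coh^i(\Gamma',M)|=O(n)$ uniformly for $\Gamma'\supset\Gamma^{p^n}$. For $d=1$ we have $|\coh^1(\Gamma',M)|\le|M/M_{div}|$ and $\coh^2(\Gamma',M)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \cite[Lemma 3.1]{bv}, which follows \cite{gre}.

For (b) we also argue as in \cite{gre}. The corank in question is the dimension of $\coh^i(\Gamma',V_pM)$, and this space embeds in $\coh^i(\g,V_pM)$ \cite[V.2.4.10]{laz}. By (F), the $\g$-module $V_pM$ has no trivial composition factor. A non-trivial simple module has no cohomology if $\g$ is nilpotent \cite{dix} or reductive \cite[Theorem 10]{hs}.

In (c), let $N_0$ and $N_1$ be the kernel and cokernel of $\gamma^{p^n}-1$ on $M$. The determinant of this operator on $V_pM$ is non-zero and has valuation $O(n)$. So $\log_p|N_0|=O(n)$ and $|N_1|\le|M/M_{div}|$. The operator kills $\coh^i(\Gamma',M)$, whence
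$$|\coh^i(\Gamma',M)|\le|\coh^i(\Gamma',N_0)|\cdot|\coh^{i-1}(\Gamma',N_1)|\le(|N_0||N_1|)^{2^d},$$
the last step by the Koszul complex. If $d=1$, then $\Gamma'$ has cohomological dimension one and $\coh^1(\Gamma',M)\simeq M_{\Gamma'}$ is a quotient of $M/M_{div}$.
\end{proof}

\begin{lemma}\label{l:F}
Condition {\rm(F)} holds for $\Gamma=\Gal(L/K)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $K$ is global and $M=A(L)[p^\infty]$.
\item[(b)] $K$ is local, $M=D_A(L)$, and $A$ has potentially good reduction.
\item[(c)] $K$ is local, $M=D_A(L)$, $A$ is potentially ordinary, and $D_A(E)$ is finite for every finite subextension $E$ of $L/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), choose a place of good reduction at which $\bar A$ has the same $p$-rank as $A$; all but finitely many places qualify. By Lemma \ref{l:D}, reduction identifies $V_pA[p^\infty]$ with $V_p\bar A[p^\infty]$. By Weil's theorem we may take $\gamma$ to be a Frobenius element. A Frobenius element of $K'$ works in (b). It also works in (c), where the assumption forces $V_0^{G_L}=0$.
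\end{proof}

\begin{corollary}\label{c:loc}
Let $L$ be a $p$-adic Lie extension of $K=\F_q((T))$, with group $\Gamma$ and infinite inertia group $I$. Put $W=\coh^1(L/K,A(L))_p$.
\begin{enumerate}
\item[(a)] $W$ is cofinitely generated if $A$ is potentially ordinary, and has infinite corank otherwise. It is finite if $A$ has potentially good ordinary reduction and $\g$ is nilpotent.
\item[(b)] If $A$ has good ordinary reduction, there is an exact sequence
$$0\to\bar B(\F_q)_p^\vee\to W\to\Hom_\Gamma(I,\bar A(\F_L)_p)\to0.$$
Thus $W$ is finite if and only if Frobenius has no common eigenvalue on $I^{ab}\otimes\Q$ and $V_p\bar A[p^\infty]$. If $\Gamma\simeq\Z_p^d$, we recover the order $|W|=|\bar A(\F_q)_p|^{1+\rank I}$.
\item[(c)] If $A$ is potentially ordinary, $\Gamma\simeq\Z_p^d$ and $s=\corank D_A(K)$, then
$$\corank W=sd-\rank\mathcal L\ \ge\ s(d-1).$$
\item[(d)] Let $A$ be potentially ordinary and $\Gamma\simeq\Z_p$, with layers $E_n$. For every sufficiently large $m$, the corestriction maps
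$$\coh^1(L/E_n,A(L))\to\coh^1(L/E_m,A(L)),\qquad n\ge m,$$
have kernels of bounded order.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem \ref{t:loc} and Lemmas \ref{l:coh} and \ref{l:F}.

In (b), Theorem \ref{t:loc}(c) gives $\ker\nu=0$ and $\coker\nu=\bar B(\F_q)_p$. By Lang's theorem and the Herbrand quotient, $\coh^i(\Gamma/I,\bar A(\F_L))=0$ for $i=1,2$. So restriction identifies $\coh^1(\Gamma,D_A(L))$ with $\Hom_\Gamma(I,\bar A(\F_L)_p)$. This is the group of Frobenius-equivariant homomorphisms $I^{ab}\to\bar A[p^\infty]$. The remaining claims follow, since $|\bar B(\F_q)|=|\bar A(\F_q)|$.

In (c), Lemma \ref{l:D}(c) shows that $V_p(D_A(L))$ is the direct sum of its $\Gamma$-invariants and a representation in which the trivial character does not occur. The latter has no cohomology, as $\Gamma$ is abelian. Hence the natural map
$$\Hom(\Gamma,\Q_p/\Z_p)\otimes T_p(D_A(K))\to\coh^1(\Gamma,D_A(L))$$
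has finite kernel and cokernel. Since $\coh^1(K,\mathcal A[p^\infty])$ maps onto $\coh^1(K,A)_p$, the image of $\alpha$ is the kernel of the connecting map of \eqref{e:ce},
$$\coh^1(K,D_A)\to\coh^2(K,\mathcal A[p^\infty]^0)=T_p(D_B(K))^\vee.$$
The equality here is flat local duality \cite[III.6.10]{mil}. By functoriality, this map sends $\chi\otimes a$ to $b\mapsto\pm\mathrm{inv}(\chi\cup Q(a,b))=\pm\chi(\mathrm{rec}\,Q(a,b))$. The formula now follows from \eqref{e:abs} and \eqref{e:rel}. The inequality holds because $D_B(K)$ also has corank $s$.

In (d), $I$ is open in $\Gamma$. By Lemma \ref{l:D}(c), $\Gamma^{p^m}$ acts trivially on $D_A(L)$ and $D_B(L)$ for large $m$. Corestriction from $\Hom(\Gamma^{p^n},D_A(L))$ to $\Hom(\Gamma^{p^m},D_A(L))$ is then composition with the transfer $\Gamma^{p^m}\to\Gamma^{p^n}$, which is bijective. So the kernel under consideration lies in the first term of \eqref{e:rel} over $E_n$. That term has order at most $|D_B(L)/D_B(L)_{div}|$.
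\end{proof}

\subsection{The proofs of Theorem \ref{t:cont} and Theorem \ref{t:iw}}

Let $K$ be global and put $M=A(L)[p^\infty]$. We use three known facts.

First, the $p^m$-Selmer groups are finite \cite{mil70}. So $\Sel(F)$ is cofinitely generated, and $\fS(F)$ is finitely generated, with rank $\corank\Sel(F)$ and torsion subgroup $B(F)[p^\infty]$.

Second, the sequence
\begin{equation}\label{e:gt}
\coh^1(F,A)_p\to\bigoplus_w\coh^1(F_w,A)_p\to\fS(F)^\vee
\end{equation}
is exact, with no assumption on the Tate--Shafarevich group \cite{gt}.

Third, let $v$ be unramified in $L$, let $\Phi_v$ be the component group of the N\'eron model at $v$, and let $w\mid v$. Then \cite[I.3.8]{mil} gives
\begin{equation}\label{e:unr}
|W_w|\le|\Phi_v(\F_w)_p|,\quad\text{with equality if }\Gal(L_w/F_w)\simeq\Z_p.
\end{equation}

\begin{lemma}\label{l:five}
There is an exact sequence
$$0\to\ker(\res_{L/F})\to\coh^1(\Gamma_F,M)\to\ker\rho_F\to\coker(\res_{L/F})\to\coh^2(\Gamma_F,M).$$
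\end{lemma}

\begin{proof}
Let $R\subset\coh^1(F,\mathcal A[p^\infty])$ be the preimage of $\Sel(L)$. The Hochschild--Serre spectral sequence gives
\begin{equation}\label{e:R}
0\to\coh^1(\Gamma_F,M)\to R\to\Sel(L)^{\Gamma_F}\to\coh^2(\Gamma_F,M).
\end{equation}
A global class has non-zero image in $\coh^1(F_w,A)$ for only finitely many $w$. It therefore lies in $R$ exactly when its localization lies in $W(F)$. As $\coh^1(F,\mathcal A[p^\infty])$ maps onto $\coh^1(F,A)_p$, the sequence \eqref{e:gt} gives $R/\Sel(F)\simeq\ker\rho_F$. Now apply the kernel-cokernel sequence to $\Sel(F)\to R\to\Sel(L)^{\Gamma_F}$.
\end{proof}

By Lemmas \ref{l:five} and \ref{l:coh}(a), the three groups
$$W(F),\qquad\coker(\res_{L/F}),\qquad\Sel(L)^{\Gamma_F}$$
are isomorphic modulo cofinitely generated groups. Fix a finite Galois subextension $F_0$ such that $\Gamma_{F_0}$ is torsion-free and pro-$p$. A place outside $S$ that ramifies in $L$ must ramify in $F_0$, so there are only finitely many such places.

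Assume (O). All but finitely many places $v$ of $K$ have good reduction and are either unramified in $L$, or ordinary and non-anomalous members of $S$. For these, $W_w=0$ for every $F$ and every $w\mid v$, by \eqref{e:unr} and Corollary \ref{c:loc}(b). Thus
\begin{equation}\label{e:supp}
W(F)=\bigoplus_{v\in S_0}\bigoplus_{w\mid v}W_w\quad\text{for a finite set $S_0$ independent of $F$.}
\end{equation}
Each summand is finite if $v\notin S$, by Theorem \ref{t:loc}(a), and cofinitely generated if $v\in S$. So $W(F)$ is cofinitely generated for every $F$.

Assume instead that (O) fails. If $A$ is not potentially ordinary at some $v\in S$, then every $W(F)$ has infinite corank. Otherwise $S$ contains infinitely many ordinary anomalous places. Let $w$ be a place of $F_0$ over one of them. The residue extension of $L_w/F_{0,w}$ is pro-$p$, so $\bar A(\F_w)_p\ne0$, and $W_w\ne0$ by Corollary \ref{c:loc}(b). Hence $W(F_0)$ is not cofinitely generated. This proves Theorem \ref{t:cont}(a).

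The module $X_L$ is finitely generated over $\Z_p[[\Gamma]]$ if and only if it is so over $\Z_p[[\Gamma_{F_0}]]$. By Nakayama's lemma, this happens if and only if $\Sel(L)^{\Gamma_{F_0}}$ is cofinitely generated. We have just seen that this is equivalent to (O), so Theorem \ref{t:iw} is proved.

Under the hypothesis of Theorem \ref{t:cont}(b), the groups $\coh^i(\Gamma_F,M)$, $i=1,2$, are finite by Lemmas \ref{l:coh} and \ref{l:F}(a). So (b) follows from Lemma \ref{l:five}. In (c), condition (O) is necessary by (a). If it holds, then $W(F)$ is finite by \eqref{e:supp} and Corollary \ref{c:loc}(a), and (b) applies. \qed

\begin{remark}
At non-ordinary places the failure of control is caused entirely by classes that split over the perfect closure. Suppose that $\g$ is nilpotent, that the reduction on $S$ is potentially good of any $p$-rank, and that only finitely many places are anomalous. Enlarge $\Sel(F)$ to $\Sel'(F)$ by requiring, at places $w$ over $S$, only that the class vanish in $\coh^1(F_w^\pf,A)$. By Section \ref{ss:pf}, this means that its localization is killed by $\alpha$. Hence $\Sel'(F)\subset R$, and the quotient embeds in the finite group
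$$\bigoplus_{w\mid S}\coh^1(L_w/F_w,D_A(L_w))\oplus\bigoplus_{w\nmid S}W_w.$$
By \eqref{e:R}, the map $\Sel'(F)\to\Sel(L)^{\Gamma_F}$ has finite kernel and cokernel.
\end{remark}

\subsection{The proofs of Theorem \ref{t:size}(a), (b) and Theorem \ref{t:bdd}}

Let $\Gamma\simeq\Z_p^d$. Lemmas \ref{l:coh}(c) and \ref{l:five} give the assertions about kernels, and reduce those about cokernels to the same assertions about $\ker\rho_{K_n}$. The finiteness assumptions in (a) and (b) imply (O), so \eqref{e:supp} holds. Places that split completely contribute nothing, and we delete them from $S_0$.

Suppose that $d=1$. Choose $m$ so large that no place over $S_0$ splits in $L/K_m$, and that Corollary \ref{c:loc}(d) applies at the ramified ones. By that corollary and \eqref{e:unr}, the corestrictions $W(K_n)\to W(K_m)$ have kernels of bounded order. They map $\ker\rho_{K_n}$ into $\ker\rho_{K_m}$, because by \eqref{e:gt} these subgroups consist of the elements that come from global classes. The group $\ker\rho_{K_m}$ is finite by assumption, so the groups $\ker\rho_{K_n}$ have bounded order. This proves (a).

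For (b), let $v\in S_0$ have decomposition group $\Gamma_v$ of rank $d_v\ge1$. There are $O(p^{(d-d_v)n})$ places $w$ of $K_n$ over $v$, and their groups $W_w$ are isomorphic. If $d_v=1$, the order of $W_w$ is bounded, by \eqref{e:unr} or by Corollary \ref{c:loc}(d) and the finiteness assumption.

If $d_v\ge2$, then $v\in S$, and Corollary \ref{c:loc}(c) forces $s=0$ in every layer. By Lemma \ref{l:F}(c), both $D_A(L_v)$ and $D_B(L_v)$ satisfy (F). The group $\Gamma'=\Gamma_v\cap\Gamma^{p^n}$ contains $\Gamma_v^{p^n}$, so Theorem \ref{t:loc} and Lemma \ref{l:coh}(c) give
$$|W_w|\le|\coh^0(\Gamma',D_B(L_v))|\cdot|\coh^1(\Gamma',D_A(L_v))|=p^{O(n)}.$$
Each $v$ thus contributes $O(p^{(d-1)n})$ or $O(np^{(d-2)n})$ to $\log_p|W(K_n)|$. This proves (b). \qed

\medskip
We turn to Theorem \ref{t:bdd}. Here $S$ is the set of ramified places. By Lemmas \ref{l:coh}(a) and \ref{l:five}, the kernels are bounded, and the cokernels are bounded if and only if the groups $\ker\rho_F$ are.

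Assume (i) and (ii). Since $\Gamma$ is pro-$p$, the vanishing of $\Phi_v(\F_v)_p$ implies that of $\Phi_v(\F_w)_p$. So only anomalous places contribute to $W(F)$. Each of them has finitely many places of $L$ above it, with finite residue fields. Corollary \ref{c:loc}(b) then bounds $|W(F)|$, because closed subgroups of $\Gamma$ have a bounded number of generators.

Conversely, assume that $|\ker\rho_F|$ and $\corank\Sel(F)$ are bounded. Then $\fS(F)$ has a bounded number of generators, so $|W(F)[p]|$ is bounded. Let $v$ be a place that is anomalous or violates (ii). Then $W_w\ne0$ for every $F$ and every $w\mid v$, so $\Gamma_v$ must be open. This is impossible for an unramified place, since $\dim\Gamma\ge2$. Hence (ii) holds.

Suppose that $v$ is anomalous and that its inertia group is not open. Then $\F_{L_v}$ is the $\Z_p$-extension of $\F_v$. The group $\bar B(\F_{L_v})_p$ is therefore divisible, and being non-zero it is infinite. Choose $F_1$ with $\rank\fS(F_1)$ maximal, and let $p^c$ kill the finite group $B(L)[p^\infty]$. If $F/F_1$ is Galois, its group acts trivially on $\fS(F)$ modulo torsion, and so it fixes $p^c\fS(F)$. For $w\mid v$, the reduction of $p^c\fS(F)$ in $\bar B(\F_w)_p$ is thus rational over the residue field of $F_1$. It follows that the image of $\fS(F)$ in $\bar B(\F_w)_p$ has bounded order. Its annihilator in $\bar B(\F_w)_p^\vee\subset W_w$ has unbounded order and lies in $\ker\rho_F$. This contradiction proves (i). \qed

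\subsection{Two examples}\label{ss:ex}

We first prove Theorem \ref{t:size}(c). Let $p$ be odd, let $K=\F_p(t)$, and let $E$ be the Legendre curve $y^2=x(x-1)(x-t)$. Its bad fibres, at $t=0,1,\infty$, have types $I_2,I_2,I_2^*$, and the one at $t=1$ is split. Solving for $t$ shows that the associated surface is rational over $\F_p$. Its Brauer group, which is the Tate--Shafarevich group of $E$, therefore vanishes \cite{gro}. The Shioda--Tate formula gives $\rank E(K)=10-2-1-1-6=0$. Hence $\Sel(E/K)=0$.

The Hasse polynomial of $E$ is non-constant and has simple roots \cite{igu}, so the character of $G_K$ on $E[p]$ is non-trivial. By Chebotarev's theorem there is a good ordinary place $v_0$ with $\bar E(\F_{v_0})_p=0$. The Carlitz cyclotomic extension at $v_0$ contains a $\Z_p^{d-1}$-extension that is totally ramified at $v_0$ and unramified elsewhere \cite{hay}. Let $L$ be its compositum with the constant $\Z_p$-extension.

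Reduction at $v_0$ shows that $E(L)[p]=0$. Also $W(K)=0$ for $E$, by \eqref{e:unr} and Corollary \ref{c:loc}(b). Lemma \ref{l:five} gives $\Sel(E/L)^\Gamma=0$. Hence $\Sel(E/L)=0$, and $\Sel(E/K_n)=0$ for all $n$.

Now take $A=E^{(p)}$. It is isogenous to $E$, so $\Sel(A/K_n)$ is finite and $v_0$ is not anomalous. Thus $A(L)[p]=0$ and $\fS(K_n)=0$, and Lemma \ref{l:five} gives $\coker(\res_{L/K_n})\simeq W(K_n)$. At $t=1$ the curve $A$ has split reduction of type $I_{2p}$. There are $p^{(d-1)n}$ places of $K_n$ over $t=1$, and by \eqref{e:unr} each contributes a group of order $p$. \qed

\medskip
The second example shows that the kernel can be infinite. Let $A$ be an ordinary elliptic curve over $\F_q$, let $K=\F_q(A)$, and let $P\in A(K)$ be the generic point. Let $\phi$ be the dual of the Frobenius endomorphism. It is \'etale, and $\ker\phi^n$ is geometrically cyclic of order $q^n$. Let $L$ be generated over $K$ by the preimages of $P$ under all the $\phi^n$. Then $L/K$ is everywhere unramified, and its Galois group is a closed subgroup of $\Z_p\rtimes\Z_p^*$. The image of $P$ under
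$$A(K)/\phi^nA(K)\hookrightarrow\coh^1(K,\ker\phi^n)\to\coh^1(K,\mathcal A[p^\infty])$$
lies in $\Sel(K)$ and dies over $L$. Since $A(K)/A(\F_q)=\mathrm{End}(A)$, the class of $P$ on the left has order at least $q^n$. The kernel of the second map is a quotient of $A(K)[p^\infty]=A(\F_q)_p$. Therefore $\ker(\res_{L/K})$ is infinite.

\section{Inseparable and deeply ramified extensions}\label{s:insep}

Throughout this section $K=\F_q((T))$, and $\ord$ is the valuation of $K^a$ with $\ord(T)=1$. We keep the notation $K'$, $\O'$, $\m'$, $\hat A$, $\hat B$ of Section \ref{ss:po}, and put $A^1(E)=A^1\cap A(E)$.

\subsection{Traces}

Say that an algebraic extension $E/K$ has property (T) if, for every finite Galois extension $E'/E$ and every $\epsilon>0$, there is $\theta\in E'$ with $\Tr_{E'/E}\theta=1$ and $\ord\theta\ge-\epsilon$. The next lemma follows \cite[\S2]{cg}. We include the proof because that paper works in characteristic zero.

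\begin{lemma}\label{l:tr}
The field $K^\pf$ has property {\rm(T)}, and so does every deeply ramified Galois extension $L/K$. If instead $\Gal(L/K)^u=1$, then every finite Galois subextension $E/K$ contains an element $\theta$ with $\Tr_{E/K}\theta=1$ and $\ord\theta\ge-(u+1)$.
\end{lemma}

\begin{proof}
For $K^\pf$, replace any element of trace $1$ by its $p^n$-th root, with $n$ large.

For the other claims we use two facts about the different $\mathfrak D$ \cite[III.3, IV]{ser}. The inverse different of a finite separable extension of local fields contains an element of trace $1$. For a finite Galois extension $E/K$ with group $H$,
\begin{equation}\label{e:diff}
\ord\mathfrak D_{E/K}=\int_{-1}^\infty(1-|H^t|^{-1})\,dt.
\end{equation}
The last claim is now immediate.

Let $L/K$ be deeply ramified. The groups $\Gal(L/K)^u$ decrease, are non-trivial and have trivial intersection, so they are all infinite. By transitivity of the trace, it suffices to check (T) for $LK_1/L$, where $K_1/K$ is finite Galois. Choose $u$ with $\Gal(K_1/K)^u=1$. Let $E\subset L$ be finite Galois over $K$ and contain $K_1\cap L$, so that $\Gal(EK_1/E)=\Gal(LK_1/L)$. The map $\Gal(EK_1/K)^t\to\Gal(E/K)^t$ is bijective for $t\ge u$, so \eqref{e:diff} gives
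$$\ord\mathfrak D_{EK_1/E}\le(u+1)/|\Gal(E/K)^u|.$$
This tends to $0$ as $E$ grows.
\end{proof}

The following is a form of a theorem of Wintenberger (see \cite[\S1.2]{win}). We give a direct proof that allows infinite residue extensions.

\begin{lemma}\label{l:lie}
A $p$-adic Lie extension $L/K$ is deeply ramified if and only if its inertia group $I$ is infinite.
\end{lemma}

\begin{proof}
We saw above that the condition is necessary. Suppose that $I=\Gal(LK^{ur}/K^{ur})$ is infinite. Choose an open uniform subgroup $J\subset I$, of dimension $m\ge1$, and let $E_n$ be the fixed field of $J^{p^n}$. For $n\ge1$ the group $H=\Gal(E_{n+2}/E_n)$ is isomorphic to $(\Z/p^2\Z)^m$.

This extension descends to a totally ramified abelian extension of local fields with finite residue field. The reciprocity map carries the unit filtration onto the upper filtration, and $(1+x)^p=1+x^p$. Therefore $(H^u)^p\subset H^{pu}$ for $u>0$.

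Let $u_n>0$ be the largest upper break of $E_{n+1}/E_n$, and let $\psi$ be the Herbrand function of this extension. It has slope $p^m$ beyond $u_n$. Choose $\sigma\in H^{u_n}$ acting non-trivially on $E_{n+1}$. Then
$$1\ne\sigma^p\in H^{pu_n}\cap\Gal(E_{n+2}/E_{n+1})=\Gal(E_{n+2}/E_{n+1})^{\psi(pu_n)}.$$
So $u_{n+1}\ge\psi(pu_n)\ge p^mu_n$. With $e_n=[E_n:K^{ur}]$, the ratio $u_n/e_n$ is thus non-decreasing. By \eqref{e:diff}, $\ord\mathfrak D_{E_{n+1}/E_n}\ge u_n/(2e_n)$, and hence $\ord\mathfrak D_{E_n/K^{ur}}\to\infty$. By \eqref{e:diff} again, no group $\Gal(L/K)^u$ is trivial.
\end{proof}

\subsection{The formal group}

We need the vanishing theorem of \cite[\S3]{cg} in a form that does not require semistable reduction over the base.

\begin{lemma}\label{l:van}
If $E$ has property {\rm(T)}, then $\coh^1(G_E,A^1(\bar E))=0$.
\end{lemma}

\begin{proof}
Let $z=(z_1,\dots,z_g)$ be coordinates on $\hat A$. Write $O(s)$ for a vector all of whose entries have valuation at least $s$. By the N\'eron property, $\Gal(K'/K)$ acts semilinearly on $\O'[[z]]$. So there are matrices $M_\sigma$ over $\O'$ such that, with $\sigma*x=M_\sigma\sigma(x)$,
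$$z(P+P')=z(P)+z(P')+O(2s),\qquad z(\sigma P)=\sigma*z(P)+O(2s),$$
whenever $z(P)$ and $z(P')$ are $O(s)$ with $s>0$.

Represent a class by a cocycle $c:\Gal(E'/E)\to A^1(E')$, where $E'/E$ is finite Galois and $E'\supset K'$. Choose $s>0$ such that every $x_\sigma=z(c_\sigma)$ is $O(s)$. Choose $\theta\in E'$ of trace $1$ with $\ord\theta\ge-s/4$. Put $y=\sum_\tau\tau(\theta)x_\tau$, which is $O(3s/4)$. From $x_{\sigma\tau}=x_\sigma+\sigma*x_\tau+O(2s)$ we get
$$\sigma*y=y-x_\sigma+O(7s/4).$$
If $P$ is the point with $z(P)=y$, the cocycle $c_\sigma+\sigma P-P$ therefore has coordinates $O(3s/2)$.

Repeat this step with the same $\theta$. All points that occur are rational over the field generated over $K'$ by the conjugates of $\theta$ and of the entries of the original $x_\sigma$. This subfield of $E'$ is finite over $K$, hence complete. So the sum of the successive points $P$ converges in $A^1(E')$, and $c$ is a coboundary.
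\end{proof}

\subsection{Division points of the dual abelian variety}\label{ss:dual}

Let $\Fr$ and $\Ve$ denote Frobenius and Verschiebung, so that $\Ve\Fr=p$. The map $\Fr^n:B(K^{(1/p^n)})\to B^{(p^n)}(K)$ is bijective. It gives an identification of compact groups
\begin{equation}\label{e:lim}
\tilde B(K)=\varprojlim_{\Ve}B^{(p^n)}(K).
\end{equation}

\begin{lemma}\label{l:ordnu}
If $A$ is potentially ordinary, then $\ker\nu=T_p(D_B(K))$, and $\image\nu$ is the preimage of $D_B(K)_{div}$ in $B(K)$.
\end{lemma}

\begin{proof}
As $B$ is ordinary, $\Ve$ is \'etale. If $y\in B(K^\pf)$ and $p^ny\in B(K)$, then $\Fr^ny$ is both separable and purely inseparable over $K$, so $y\in B(K^{(1/p^n)})$. Thus $\tilde B(K)$ consists of all sequences in $B(K^\pf)$ with $px_{n+1}=x_n$ and $x_0\in B(K)$.

By Lemma \ref{l:D}, $B^1$ is uniquely divisible, so $B(K^a)=B^1\oplus B(K^a)_{tor}$. Taking $G_K$-invariants, we see that $B(K^\pf)$ is the direct sum of $D_B(K)$ and a uniquely $p$-divisible group. Both claims follow.
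\end{proof}

For general $A$, dualize the connected-\'etale sequence of the Cartier dual of $\hat B[p^\infty]$. By Tate's equivalence \cite[Proposition 1]{tate}, we obtain an exact sequence of formal Lie groups of finite height over $\O'$,
$$0\to\mathcal T\to\hat B\xrightarrow{\ \pi\ }\cG\to0,$$
in which $\mathcal T$ is of multiplicative type and $\cG[p^\infty]$ has connected dual. We have $\cG=0$ exactly when $A$ is potentially ordinary. The sequence splits over the residue field, so $\pi$ is surjective on Lie algebras.

\begin{lemma}\label{l:pi}
If $(x_n)\in\tilde B(K)$ and every $x_n$ lies in $B^1$, then $\pi(x_n)=0$ for all $n$.
\end{lemma}

\begin{proof}
Verschiebung is nilpotent on the special fibre of $\cG[p]$. So for some $k$ the power series defining $\Ve^k:\cG^{(p^k)}\to\cG$ have linear terms divisible by $\m'$. The same is true of their Frobenius twists. Hence $\Ve^k$ maps $\cG^{(p^{j+k})}({\m'}^{a})$ into $\cG^{(p^j)}({\m'}^{a+1})$ for all $j\ge0$ and $a\ge1$. The points $y_n=\Fr^n\pi(x_n)\in\cG^{(p^n)}(\m')$ satisfy $y_n=\Ve^{ki}y_{n+ki}$ for every $i$. They are therefore zero, and so are the $\pi(x_n)$.
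\end{proof}

\begin{lemma}\label{l:nonord}
If $A$ has potentially good reduction, then $\ker\nu=0$. If $A$ is not potentially ordinary, then $\coker\nu$ has infinite rank.
\end{lemma}

\begin{proof}
Reducing each $x_n$ modulo $B^1$ gives a continuous homomorphism
$$r:\nu^{-1}(B^1(K))\to T_p(D_B(K)),$$
and Lemma \ref{l:pi} applies to the elements of $\ker r$.

If the reduction is potentially good, then $D_B(K)$ is finite and $r=0$. The terms of an element of $\ker\nu$ are then $p$-power torsion points of $\mathcal T$. In characteristic $p$ these are trivial, so $\ker\nu=0$.

Now suppose that $\cG\ne0$. The target of $r$ is finitely generated over $\Z_p$, so by Lemma \ref{l:pi} the same is true of $\pi(B^1(K)\cap\image\nu)$. It therefore suffices to prove that the compact $\Z_p$-module $H=\pi(B^1(K))$ has infinite rank.

The group $B^1(K)$ is open in the $K$-analytic group $B(K)$. The restriction of $\pi$ to it has non-zero differential, because $\mathrm{Lie}(B)\otimes_KK'$ maps onto $\mathrm{Lie}(\cG)\otimes K'$. So there is an analytic curve $P(t)$ in $B^1(K)$, defined for small $t\in K$, such that $\pi(P(t))$ has coordinates $ct+(\text{higher terms})$ with $c\ne0$.

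Put $H_N=H\cap\cG({\m'}^N)$, and let $e$ be the ramification index of $K'/K$. Taking $t=T^j$ shows that $H_N\ne H_{N+1}$ for all large $N$ in one residue class modulo $e$. Thus
$$[H:H_N]\ge2^{N/e-O(1)}.$$
On the other hand, multiplication by $p$ on $\cG$ has no linear term, so $p^iH\subset H_{2^i}$. If $H$ had $m$ generators, we would get $[H:H_{2^i}]\le p^{mi}$, which contradicts the lower bound. So $H$ is not finitely generated.

Finally $H[p]$ is finite, since $\cG$ has finite height. Hence $H$ has a torsion-free open subgroup. This subgroup is a product of copies of $\Z_p$, and there must be infinitely many of them.
\end{proof}

\subsection{The proof of Theorem \ref{t:loc}}\label{ss:pf}

We use the local duality theorem of Tate and Milne \cite[I.3.4, III.7.8]{mil}. It identifies $\coh^1(K,A)$ with the dual of the compact group $B(K)$. Under it, an isogeny is adjoint to its dual, and restriction is adjoint to the norm.

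The second claim of (a) is Lemma \ref{l:lie}. For the first, suppose that $\Gal(L/K)^u=1$ with $u\ge0$, and put $c=u+1$. Let $\mathfrak F$ be the formal group of the N\'eron model of $B$ over $\F_q[[T]]$, and let $\m=(T)$. Let $E/K$ be a finite Galois subextension, and take $\theta\in E$ as in Lemma \ref{l:tr}.

Let $n>2c$ and $y\in\mathfrak F(\m^n)$. Multiplying the coordinates of $y$ by $\theta$ gives a point of $B(E)$. Its norm agrees with $y$ up to terms of valuation at least $2(n-c)>n$. By successive approximation, $y$ is a norm from $B(E)$. So $\coh^1(L/K,A(L))$ annihilates the open subgroup $\mathfrak F(\m^n)$ of $B(K)$, and is therefore finite.

For (b), Lemma \ref{l:D}(a) gives $A(\bar K)/A^1(\bar K)=A(K^a)/A^1$. By Lemmas \ref{l:tr} and \ref{l:van}, applied to $K^\pf$, we have $\coh^1(G_K,A^1)=0$. Also $\coh^2(G_K,A^1)=0$, because $A^1$ is a divisible $\Z_p$-module and $G_K$ has $p$-cohomological dimension one. Hence
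$$\coh^1(K^\pf,A)_p\simeq\coh^1(K,D_A),$$
and $\alpha$ becomes the $p$-primary part of the restriction map
$$\coh^1(K,A)\longrightarrow\coh^1(K^\pf,A)=\varinjlim_{\Fr}\coh^1(K,A^{(p^n)}).$$
This map is bijective on prime-to-$p$ parts. The dual of $\Fr$ on $A$ is $\Ve$ on $B$, so by \eqref{e:lim} its Pontryagin dual is $\nu$. This proves \eqref{e:abs}.

If $L/K$ is deeply ramified, the same two lemmas show that $\coh^1(L,A)_p\to\coh^1(L,D_A)$ is injective. So a class $\xi\in\coh^1(K,A)_p$ dies over $L$ if and only if $\alpha(\xi)$ does. In other words,
$$\coh^1(L/K,A(L))_p=\alpha^{-1}\big(\coh^1(L/K,D_A(L))\big),$$
which gives \eqref{e:rel}.

Part (c) is the content of Lemmas \ref{l:ordnu} and \ref{l:nonord}. \qed

\end{document}
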